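\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\wF}{\mathsf{wF}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A Short Proof of Polynomial Time Approximation\\ For Total Weighted Flow-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problem min-WPFT, jobs with release times, sizes and weights are to be scheduled preemptively on one machine so as to minimize the weighted sum of their flow-times. Feige, Kulkarni and Li proved that it has a polynomial time $O(1)$-approximation and a quasi-polynomial time approximation scheme, even when sizes and weights are exponentially large. They reduce to polynomially bounded instances by rounding a geometric set cover LP, and then call on two earlier algorithms.

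We give a short proof that relies on no outside result. The main step is a new reduction, which groups jobs by weight and merges schedules by an explicit rule for their deadlines. A single recurrence then handles the bounded instances. The outcome is a $(1+\epsilon)$-approximation in time $n^{O(1/\epsilon^3)}$, which implies both parts of their theorem.
\end{abstract}

\section{Introduction}

An instance of min-WPFT is a set $J$ of $n$ jobs for a single machine. Job $j$ is released at time $r_j$, needs $p_j$ units of processing, and has weight $w_j$. Jobs may be interrupted and resumed. If $j$ completes at time $C_j$, its flow-time is $F_j=C_j-r_j$, and we wish to minimize $\sum_j w_jF_j$.

To describe earlier work, write $\hat P=\max p_j/\min p_j$ and $\hat W=\max w_j/\min w_j$ for the \emph{spreads} of the sizes and of the weights. Chekuri and Khanna~\cite{CK02} gave a $(1+\epsilon)$-approximation in time $n^{O(\epsilon^{-3}\log\hat P\log\hat W)}$. Bansal and Pruhs~\cite{BP14} achieved ratio $O(\log\log\hat P)$ in polynomial time, and Batra, Garg and Kumar~\cite{BGK18} achieved ratio $O(1)$ in time polynomial in $n$ and $\hat P$. Feige, Kulkarni and Li~\cite{FKL19} found a reduction to instances of polynomial spread. Combining it with \cite{BGK18} and \cite{CK02}, they obtained the theorem that we reprove here.

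\begin{thm}[\cite{FKL19}]\label{thm:final}
With arbitrary sizes and weights, min-WPFT admits
\begin{itemize}
\item an $O(1)$-approximation in polynomial time, and
\item for every $\epsilon\in(0,1]$, a $(1+\epsilon)$-approximation in time $n^{O(\epsilon^{-5}\log^2 n)}$.
\end{itemize}
\end{thm}

Rohwedder and Wiese~\cite{RW21} later reached ratio $2+\epsilon$, and Armbruster, Rohwedder and Wiese~\cite{ARW23} gave a PTAS; see also~\cite{ARW26}. The proof in~\cite{ARW23} has three layers: the reduction of~\cite{FKL19}, a reduction to a geometric covering problem from~\cite{RW21}, and a dynamic program for that problem. The simplest earlier proof of the first item that we know is the direct $(6+\epsilon)$-approximation of the same authors~\cite{ARW24}. It is a dynamic program with the Lawler--Moore algorithm as a subroutine, which is then recast as a dynamic program over rounded costs to make it polynomial. That paper also has a separate simple quasi-PTAS, but only for quasi-polynomially bounded data. As far as we know, all earlier proofs of the second item use the reduction of~\cite{FKL19}, and hence the rounding theorems for set systems of low union complexity.

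We obtain both items from one elementary argument, which proves more.

\begin{thm}\label{thm:ptas}
For every $\epsilon\in(0,1]$, min-WPFT has a deterministic $(1+\epsilon)$-approximation with running time $n^{O(1/\epsilon^3)}$.
\end{thm}

\subsection{Our Techniques}

The cost of a schedule is the integral over time of the weight of the waiting jobs, a view familiar from online scheduling (e.g.,~\cite{BD07}). Suppose that a schedule $X$ is good once the large weights are capped, and that a schedule $Y$ is good for the heavy jobs alone. We follow $X$, except in the periods when the heavy jobs waiting in $X$ weigh more than the cap. In such a period, heavy jobs that both arrive and finish within it are served as promptly as in $Y$, and everything else waits for its end. The jobs made to wait weigh at most three times the cap, so they can be charged to what $X$ is already paying. This rule replaces the set cover instance of~\cite{FKL19}, its fractional solution and its rounding. From~\cite{FKL19} we keep the plan of solving overlapping subinstances, merging them one at a time, and averaging over an offset.

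For bounded instances we scan the jobs in order of release. For each time $t$ we record when the jobs due by $t$ can be finished, in the manner of Lawler and Moore~\cite{LM69}. This record is a step function of $t$, and we cut the time axis into independent windows to keep the number of steps small. The ideas behind this part are known. Aligned deadlines, and paying for a job separately at different scales, come from~\cite{BGK18}. Grouping the scales by random shifts comes from~\cite{RW21}. That a few numbers per window summarize all earlier jobs is the key insight of~\cite{ARW23}, and the quasi-PTAS of~\cite{ARW24} also scans the jobs directly. We simplify by letting the recurrence cut anywhere, so that no covering problem is needed and grids appear only in one existence lemma. A window then needs $O(1/\epsilon^2)$ numbers, compared with $(2/\epsilon)^{2/\epsilon}$ in the arXiv version of~\cite{ARW23}.

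\section{Preliminaries}\label{sec:prelim}

All data are integers, with $r_j\ge0$ and $p_j,w_j\ge1$. We assume $n\ge2$ and number the jobs so that $r_1\le\dots\le r_n$. As in~\cite{FKL19}, running times omit a factor polynomial in the bit length of the input. An integer $h\ge1$ controls the accuracy throughout.

\paragraph{Notations}
For a set $D$ of jobs, $p(D)$ and $w(D)$ are its total size and weight. The \emph{horizon} of an instance is $\max_j r_j+p(J)$, and $\opt$ is its optimal cost. Job $j$ is \emph{alive} at time $t$ in a schedule $S$ if $r_j\le t<C_j(S)$, and $A_S(t)$ is the set of such jobs. The cost of $S$ is
\[
\wF(S)=\sum_j w_jF_j(S)=\int_0^\infty w(A_S(t))\,dt .
\]
We write $\wF(S;w')$ for its cost under other weights $w'$.

\paragraph{Optimality of EDF}
For $D\subseteq J$ let
\[
f(D)=\max_{j\in D}\big(r_j+p(\{i\in D: i\ge j\})\big),\qquad f(\emptyset)=0 .
\]
No schedule finishes $D$ before time $f(D)$. A schedule that works on $D$ whenever a job of $D$ is alive finishes $D$ at time $f(D)$: its last unbroken stretch of work on $D$ starts at a release time, and processes exactly the jobs of $D$ released from then on. The definition also gives
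\begin{equation}\label{eq:append}
f(D\cup\{j\})=\max\{f(D),r_j\}+p_j\qquad\text{for }D\subseteq\{1,\dots,j-1\}.
\end{equation}
Given deadlines, Earliest Deadline First (EDF) always runs an alive job with the smallest deadline, breaking ties by index. We use Horn's criterion~\cite{Horn74} in the following form.

\begin{lemma}\label{lem:edf}
Suppose that for each $t\in\{d_1,\dots,d_n\}$ some schedule, which may depend on $t$, finishes all jobs with $d_j\le t$ by time $t$. Then EDF meets all the deadlines $d_j$.
\end{lemma}
\begin{proof}
EDF works on $D=\{j:d_j\le t\}$ whenever it can, so it finishes $D$ at time $f(D)\le t$.
\end{proof}

We call such deadlines \emph{feasible}. Any schedule can be replaced by EDF on its own completion times without delaying a job. So we may assume that schedules never idle while a job is alive, and that completion times are integers.

\paragraph{Spreads of Instances}
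If the weights have small spread, standard rounding (compare~\cite{CK02}) makes the horizon small.

\begin{lemma}\label{lem:round}
An instance can be approximated within $(1+1/h)\rho$ by at most $n$ calls to a $\rho$-approximation algorithm, on instances of horizon $O(hn^2\hat W)$.
\end{lemma}
\begin{proof}
All schedules without needless idling have the same busy periods, so we can solve each busy period separately. After shifting time, all release times thus lie in $[0,P]$, where $P=p(J)$. Let $\delta=P/(hn(n+1)\hat W)$. Since $\opt\ge P\min_j w_j$, we have $(n+1)\delta\,w(J)\le\opt/h$.

Round each $r_j,p_j$ up to multiples $r'_j,p'_j$ of $\delta$. In units of $\delta$, the horizon is $O(hn^2\hat W)$. Each $f(D)$ grows by at most $(n+1)\delta$, so the optimal completion times plus $(n+1)\delta$ are feasible deadlines for the rounded instance. Its optimum therefore satisfies $\opt'+\Delta\le(1+1/h)\opt$, where $\Delta=\sum_jw_j(r'_j-r_j)\ge0$. A $\rho$-approximate schedule for it also serves the original jobs, at cost at most $\rho\,\opt'+\Delta\le(1+1/h)\rho\,\opt$.
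\end{proof}

\section{Our Reduction}\label{sec:reduction}

This section shows that weights of polynomial spread are all that one needs to handle.

\begin{thm}\label{thm:spread}
Let ALG be a $\rho$-approximation algorithm for instances with at most $n$ jobs and $\hat W\le3n^{h+1}$. Then any instance with $n$ jobs can be approximated within $(1+9/h)\rho$, using $O(h+\log\max_jw_j)$ calls to ALG and polynomial additional time per call.
\end{thm}

The proof rests on the following way of merging two schedules.

\begin{lemma}\label{lem:merge}
Let $J$ be a set of at most $n$ jobs, let $\mu>0$, and let $H=\{j\in J:w_j>\mu\}$. Define
\[
w'_j=\begin{cases}w_j&\text{if }j\notin H,\\ 3\min\{w_j,n\mu\}&\text{if }j\in H.\end{cases}
\]
From a schedule $X$ of $J$ and a schedule $Y$ of $H$, we can compute in polynomial time a schedule $Z$ of $J$ with
\[
\wF(Z)\le\wF(X;w')+\wF(Y).
\]
\end{lemma}

We first derive the theorem, and prove the lemma in Section~\ref{sec:merge}.

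\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Fix an offset $a\in\{-h,\dots,-1\}$. For $k\ge0$ let $\mu_k=n^{a+kh}$ and $J_k=\{j:w_j>\mu_k\}$, so that $J=J_0\supseteq J_1\supseteq\cdots$. Let $w^k$ be the weights that Lemma~\ref{lem:merge} assigns to $J_k$ for $\mu=\mu_{k+1}$. They are integers in $(\mu_k,3n\mu_{k+1}]$, so ALG gives a $\rho$-approximate schedule $X_k$ of $J_k$ under $w^k$. Starting from the empty schedule and going down in $k$, merge $X_k$ with the schedule $Z_{k+1}$ of $J_{k+1}$ into a schedule $Z_k$ of $J_k$. If $F^*_j$ are the flow-times in an optimal schedule of $J$, then
\[
\wF(Z_0)\le\sum_k\wF(X_k;w^k)\le\rho\sum_k\sum_{j\in J_k}w^k_jF^*_j
=\rho\sum_{j\in J}F^*_j\Big(w_j+3\sum_{k\ge1:\ \mu_k<w_j}\min\{w_j,n\mu_k\}\Big).
\]
Over all offsets $a$ and all $k\ge1$, the threshold $\mu_k$ takes each value $1,n,n^2,\dots$ exactly once. So the average over $a$ of the innermost sum is
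\[
\frac1h\sum_{i\ge0:\ n^i<w_j}\min\{w_j,n^{i+1}\}\le\frac{3w_j}{h},
\]
because the last term is $w_j$ and the others form a geometric series of sum at most $2w_j$. We try all $h$ offsets. The best one has $\wF(Z_0)\le(1+9/h)\rho\,\opt$.
\end{proof}

\subsection{Merging Two Schedules}\label{sec:merge}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Put $\lambda=n\mu$, and call a time $t$ \emph{crowded} if $w(A_X(t)\cap H)>\lambda$. The crowded times form finitely many maximal intervals $[u,v)$, which we call \emph{periods}. If $C_j(X)\in(u,v]$ for a period $[u,v)$, set
\[
d_j=\begin{cases}\min\{v,C_j(Y)\}&\text{if }j\in H\text{ and }r_j\ge u,\\ v&\text{otherwise.}\end{cases}
\]
For all other jobs set $d_j=C_j(X)$. Let $Z$ be the EDF schedule for these deadlines. If $C_j(X)\in(u,v]$ then also $d_j\in(u,v]$. Hence, for any $t$ that is not in the interior of a period,
\begin{equation}\label{eq:same}
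d_j\le t\iff C_j(X)\le t .
\end{equation}

\emph{Feasibility.} We check Lemma~\ref{lem:edf}. If $t$ is not in the interior of a period, then $X$ finishes the jobs with $d_j\le t$ by time $t$. Now let $u<t<v$ for a period $[u,v)$. The jobs with $d_j\le u$ are finished by $X$ by time $u$. The jobs with $u<d_j\le t$ have $r_j\ge u$ and $d_j=C_j(Y)$, so $Y$ processes them entirely within $[u,t]$. It suffices to follow $X$ until $u$ and $Y$ afterwards.

\emph{Cost.} We show that at every time $t$,
\begin{equation}\label{eq:rate}
w(A_Z(t))\le w'(A_X(t))+w(A_Y(t)).
\end{equation}
The lemma follows by integrating. If $t$ is not crowded, then $A_Z(t)\subseteq A_X(t)$ by~\eqref{eq:same}. Every job in $A_X(t)$ then has $w_j\le\lambda$, hence $w_j\le w'_j$, and \eqref{eq:rate} holds.

If $t$ lies in a period $[u,v)$, then $w'(A_X(t))\ge3\min\{w(A_X(t)\cap H),\lambda\}=3\lambda$. A job $j\in A_Z(t)$ has $d_j>u$, so $C_j(X)>u$ by~\eqref{eq:same}. It is therefore of one of four kinds.
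\begin{itemize}
\item $j\notin H$. These jobs weigh at most $n\mu=\lambda$ in total.
\item $j\in H$ and $r_j<u$. These jobs are alive in $X$ just before $u$, at a time that is not crowded. They weigh at most $\lambda$.
\item $j\in H$ and $C_j(X)>v$. These jobs are alive in $X$ at time $v$, which is not crowded. They weigh at most $\lambda$.
\item $j\in H$, $r_j\ge u$ and $C_j(X)\le v$. Then $t<d_j\le C_j(Y)$, so $j\in A_Y(t)$.
\end{itemize}
Thus $w(A_Z(t))\le3\lambda+w(A_Y(t))$, which gives~\eqref{eq:rate}.
\end{proof}

\begin{remark}
If one uses \cite{BGK18} and \cite{CK02} as black boxes, as \cite{FKL19} does, then Theorem~\ref{thm:final} is already proved: apply Theorem~\ref{thm:spread} and Lemma~\ref{lem:round} with $h=1$ and with $h=\Theta(1/\epsilon)$, respectively. The next section replaces both black boxes.
\end{remark}

\section{PTAS for min-WPFT}\label{sec:ptas}

It remains to treat instances with a small horizon. Let $T\ge2$ be a power of two that is at least the horizon, and put $K=4h(h+1)$. In this section all times are integers.

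\begin{thm}\label{thm:dp}
A schedule of cost at most $(1+1/h)(1+4/h)\opt$ can be found in time $T^{O(h^2)}$.
\end{thm}

The analysis uses the following lemma, which we prove in Section~\ref{sec:cuts}. The algorithm does not need to find the objects that it provides.

\begin{lemma}\label{lem:cuts}
There are feasible deadlines $d_j\le T$ and sets of \emph{cuts} $\{0,T\}\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_n\subseteq\{0,\dots,T\}$ such that:
\begin{itemize}
\item[(a)] for each $j$, at most $K$ distinct values among $d_1,\dots,d_j$ lie strictly between any two consecutive cuts of $\Gamma_j$;
\item[(b)] $\displaystyle\sum_jw_j\Big(d_j-r_j+\sum_{c\in\Gamma_j:\ r_j<c<d_j}(c-r_j)\Big)\le(1+1/h)(1+4/h)\opt$.
\end{itemize}
\end{lemma}

\subsection{A Dynamic Program}

For each time $t$, the program declares certain jobs to be \emph{done at $t$}, and checks that these jobs can be finished by $t$. A \emph{window} is a set of consecutive times $I=[x,y)\subseteq[0,T)$. A \emph{profile} on $I$ is a function $\beta:I\to\{0,\dots,T\}$ whose value changes at most $K$ times. The states are the triples $(j,I,\beta)$. Here $\beta(t)$ stands for $f(D)$, where $D$ is the set of jobs among $1,\dots,j-1$ that were declared done at $t$.

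Let $V(n+1,I,\beta)$ be $0$ if $\beta(t)\le t$ for all $t\in I$, and $\infty$ otherwise. For $j\le n$, let $V(j,[x,y),\beta)$ be the least value of the following moves.
\begin{itemize}
\item \emph{Split.} Choose $c$ with $x<c<y$. The value is $V(j,[x,c),\beta)+V(j,[c,y),\beta)$, with $\beta$ restricted to each part.
\item \emph{Decide.} Choose $e\in\{x,\dots,y\}$ and declare $j$ done at the times in $[e,y)$. Set
\[
\beta'(t)=\begin{cases}\beta(t)&\text{if }t<e,\\ \max\{\beta(t),r_j\}+p_j&\text{if }t\ge e.\end{cases}
\]
The move is allowed if $\beta'$ is a profile. Its value is $V(j+1,[x,y),\beta')$, plus a \emph{charge} of $w_j(e-r_j)$ if $e>\max\{x,r_j\}$.
\end{itemize}
Each move shrinks the window or increases $j$. There are $T^{O(K)}$ states, with $O(T)$ moves each. So in time $T^{O(h^2)}$ we can compute $V^*=V(1,[0,T),0)$ and a tree of moves that attains it.

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
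We first bound $V^*$, using the deadlines and cuts of Lemma~\ref{lem:cuts}. Before deciding job $j$, split at all new cuts of $\Gamma_j$. Then, in each window $[x,y)$, choose the $e\in\{x,\dots,y\}$ nearest to $d_j$. By~\eqref{eq:append}, this gives $\beta'(t)=f(\{k\le j:d_k\le t\})$, which is a profile by~(a). The final tests $\beta(t)\le t$ succeed because the deadlines are feasible. Job $j$ is charged $w_j(d_j-r_j)$ in the one window with $x<d_j\le y$. It is charged $w_j(y-r_j)$ in each window with $r_j<y<d_j$, and nothing elsewhere. Hence $V^*\le(1+1/h)(1+4/h)\opt$ by~(b).

Next we turn a tree of moves of value $V^*$ into a schedule of cost at most $V^*$. The windows in which a given job is decided partition $[0,T)$. Let $D_t$ be the set of jobs declared done at $t$. By~\eqref{eq:append} and the final tests, $f(D_t)\le t$. In particular $j\notin D_{r_j}$, so we may define
\[
\bar d_j=1+\max\{t<T:j\notin D_t\}>r_j .
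\]
For $t<T$ the jobs with $\bar d_j\le t$ belong to $D_t$, and for $t=T$ we have $f(J)\le T$. By Lemma~\ref{lem:edf}, EDF meets the deadlines $\bar d_j$. In the window containing $\bar d_j-1$, the decision for $j$ must be $e=\bar d_j$, and it is charged $w_j(\bar d_j-r_j)$. All other charges are nonnegative, so the EDF schedule costs at most $V^*$.
\end{proof}

\subsection{Constructing the Deadlines and Cuts}\label{sec:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
Take an optimal schedule, with integer completion times $C^*_j\le T$ and flow-times $F^*_j$. Let $q_j$ be the least of $1,2,4,\dots$ that exceeds $F^*_j/(2h)$, and let $d_j$ be $C^*_j$ rounded up to a multiple of $q_j$. These deadlines are feasible. Either $q_j=1$ or $q_j\le F^*_j/h$, so $q_j$ divides $T$, $d_j\le T$, and
\begin{equation}\label{eq:deadline}
d_j-r_j\le(1+1/h)F^*_j<4hq_j .
\end{equation}

Let $L=h+\log_2T$. Choose residues $a$ modulo $h$ and $z$ modulo $2^L$, uniformly and independently. Call a level $i\in\{0,\dots,L\}$ \emph{active} if $i\equiv a\pmod h$. Let $\Gamma_j$ consist of $0,1,\dots,r_j$, of $T$, and of all $c\in\{0,\dots,T\}$ such that
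\[
c\equiv z\pmod{2^i}\quad\text{and}\quad c\le r_j+2^{i+1}\qquad\text{for some active level }i.
\]
These sets grow with $j$, since the release times do.

Property (a) holds for all $a$ and $z$. Let $x<y$ be consecutive cuts of $\Gamma_j$. We may assume $x\ge r_j$, as otherwise $y=x+1$. Let $i$ be the least active level with $r_j+2^i\ge x$; it exists by the choice of $L$. Some integer in $(r_j+2^i,r_j+2^{i+1}]$ is congruent to $z$ modulo $2^i$. It is a cut or exceeds $T$, so $y\le r_j+2^{i+1}$. Every integer $t>x$ satisfies $t>r_j+2^{i-h}$, by the minimality of $i$ if $i\ge h$, and because $2^{i-h}<1$ otherwise. So the integers strictly between $x$ and $y$ lie in the $h+1$ intervals
\[
(r_j+2^m,\ r_j+2^{m+1}],\qquad i-h\le m\le i .
\]
If $k\le j$ and $d_k$ lies in interval $m$, then \eqref{eq:deadline} gives $4hq_k>d_k-r_k\ge d_k-r_j>2^m$. As the $q_k$ are powers of two, distinct such deadlines are more than $2^m/(4h)$ apart. Each interval thus holds at most $4h$ of them, which proves~(a).

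For (b), consider a time $c=r_j+s$ with $r_j<c<d_j$. By the union bound,
\[
\Pr[c\in\Gamma_j]\le\sum_{i:\ 2^{i+1}\ge s}\frac1h\cdot2^{-i}\le\frac4{hs}.
\]
So each such $c$ contributes at most $4/h$ to the expectation of the inner sum in~(b). The left side of~(b) therefore has expectation at most $(1+4/h)\sum_jw_j(d_j-r_j)$. By~\eqref{eq:deadline}, some choice of $a$ and $z$ satisfies~(b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:final} and~\ref{thm:ptas}}]
Let $h=\lceil30/\epsilon\rceil$. Theorem~\ref{thm:spread} and Lemma~\ref{lem:round} reduce the input to polynomially many instances of horizon $O(hn^{h+3})=n^{O(h)}$. Theorem~\ref{thm:dp} handles each of them in time $n^{O(h^3)}$. The overall ratio is at most
\[
(1+9/h)(1+1/h)^2(1+4/h)\le\exp(15/h)\le1+\epsilon .
\]
This proves Theorem~\ref{thm:ptas}. The first item of Theorem~\ref{thm:final} is the case $\epsilon=1$. The second follows because $\epsilon^{-3}\le\epsilon^{-5}\log_2^2n$.
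\end{proof}

The reduction of~\cite{FKL19} is also stated there as a theorem of its own: a $\rho$-approximation for $\hat P\le n^6$ yields a $(2\rho+c)$-approximation in general, for an absolute constant $c$, with $O(n)$ calls and polynomial additional time. This statement follows as well, since the case $\epsilon=1$ above meets the bound without making any call.

\end{document}
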